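\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{ex}[teo]{Example}
\newtheorem{rem}[teo]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{The largest degree of a canonical spherical Fano variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

In this article a Fano variety is a normal complex projective variety $X$ whose anticanonical divisor is $\Q$-Cartier and ample. Its degree is $(-K_X)^d$, where $d=\dim X$. By Birkar's theorem \cite{Bi21}, the degree of Fano varieties with canonical singularities is bounded in each dimension. One would like to know the best bound.

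The toric case provides a candidate. Define the Sylvester numbers by $s_1=2$ and $s_{k+1}=s_k(s_k-1)+1$, and put $t_k=s_k-1$. The weighted projective space
$$X_d=\PP\bigl(1,\,1,\,2t_d/s_{d-1},\,\dots,\,2t_d/s_1\bigr)$$
is Gorenstein and canonical, of degree $2t_d^2$. Here are the first values.
\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
$d$ & $t_d$ & $X_d$ & degree\\
\hline\hline
$3$ & $6$ & $\PP(1,1,4,6)$ & $72$\\
\hline
$4$ & $42$ & $\PP(1,1,12,28,42)$ & $3528$\\
\hline
$5$ & $1806$ & $\PP(1,1,84,516,1204,1806)$ & $6523272$\\
\hline
\end{tabular}
\end{center}
For $d\geq4$, B.~Nill showed that $X_d$ has the largest degree among the toric varieties defined by reflexive simplices \cite{Ni07}. G.~Balletti, A.~Kasprzyk and B.~Nill extended this to all canonical toric Fano varieties \cite{BKN22}. This raises the question of whether the bound $2t_d^2$ holds beyond the toric case. It does for Gorenstein canonical threefolds, by Yu.~Prokhorov \cite{Pr05}. Gorenstein fourfolds of Picard number one were treated recently by P.~Bie and Z.~Yu \cite{BY26}.

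Our purpose is to settle the question for spherical varieties, in every dimension. A normal variety with an action of a connected reductive group is spherical if a Borel subgroup has an open orbit. Examples are toric, flag, horospherical and symmetric varieties, and normal equivariant compactifications of reductive groups. V.~Alexeev and M.~Brion proved boundedness for spherical Fano varieties \cite{AB04a}, without a sharp bound on the degree. B.~Pasquier gave an explicit bound for locally factorial horospherical varieties \cite{Pa08}.

\begin{teo}\label{main}
Let $X$ be a spherical Fano variety of dimension $d\geq4$ with canonical singularities. Then
$$(-K_X)^d\leq 2(s_d-1)^2,$$
with equality if and only if $X$ is isomorphic to $X_d$.
\end{teo}

We do not assume that $X$ is Gorenstein or $\Q$-factorial, and its rank and Picard number are arbitrary. Nothing is claimed for Fano varieties that are not spherical.

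Every spherical Fano variety has toric degenerations \cite{AB04b}, but they need not be canonical. For instance, the plane of binary quadratic forms degenerates $SL_2$-equivariantly to $\PP(1,1,4)$. So the theorem does not follow from the toric case in this way. Instead we construct polytopes of canonical toric varieties, which need not be degenerations of $X$, and whose volumes control the degree of $X$.\\

Part~1 recalls the anticanonical polytope of a spherical variety. The discrepancies of $X$ give information only on the lattice points of the valuation cone. We observe that the other lattice points are controlled by the spherical roots, except for those roots that are twice a simple root.

Part~2 states the results on lattice polytopes that we use.

In part~3 we split the Weyl dimension polynomial into the volume of a product of simplices and some further linear factors.

In part~4 we place this product of simplices over the anticanonical polytope. A piecewise linear transformation then deals with the remaining spherical roots.

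The theorem is proved in part~5.

\section{Notation}

Let $G$ be a connected reductive complex group, $B$ a Borel subgroup and $T\subset B$ a maximal torus. We write $R^+$ for the set of positive roots, $S$ for the set of simple roots, $\rho$ for the half-sum of $R^+$ and $\check\alpha$ for the coroot of $\alpha$. For $I\subset S$, the symbols $R_I^+$ and $\rho_I$ refer to the subsystem generated by $I$. Volumes are normalized so that the lattice has covolume~$1$.

From now on $X$ is a spherical Fano $G$-variety of dimension $d$ with canonical singularities. We refer to \cite{Kn91} and \cite{Ti11} for the following notions.

Let $M$ be the lattice of weights of the $B$-eigenvectors in $\C(X)$, let $n$ be its rank and let $N$ be its dual. A $B$-stable prime divisor $D$ defines an element $\nu(D)\in N$. If $D$ is not $G$-stable, it is called a \emph{colour}. The $G$-invariant valuations form the cone
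$$\mathcal V=\{u\in N_\Q\mid \la\sigma,u\ra\leq0\ \text{ for all }\sigma\in\Sigma\},$$
where $\Sigma$ is the set of \emph{spherical roots}. We take these to be primitive in $M$. If $D$ is $G$-stable, then $\nu(D)\in\mathcal V$.

A simple root \emph{moves} a colour if the corresponding minimal parabolic subgroup does not stabilize it. Let $J$ be the set of simple roots that move a colour, and let $I=S\setminus J$. The coroots of $I$ vanish on $M$, and
$$d=n+\sharp(R^+\setminus R_I^+).$$
Put $\kappa=2\rho-2\rho_I$; the coroots of $I$ vanish on $\kappa$ too. For $\alpha\in J$ put
$$a_\alpha=\la\kappa,\check\alpha\ra=2-\la2\rho_I,\check\alpha\ra .$$
Then $a_\alpha\geq2$, with equality if and only if $\alpha$ is orthogonal to $I$.

\begin{prop}[{\cite{Lu97,Lu01}, see also \cite[\S30]{Ti11}}]\label{luna}
Each $\alpha\in J$ is of exactly one of the following types.
\begin{itemize}
\item[$(a)$] $\alpha\in\Sigma$. It moves two colours $D^\pm_\alpha$, and $\nu(D_\alpha^+)+\nu(D_\alpha^-)=\check\alpha|_M$.
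\item[$(2a)$] $2\alpha\in\Sigma$. It moves one colour $D_\alpha$, and $\nu(D_\alpha)=\frac12\check\alpha|_M$.
\item[$(b)$] No multiple of $\alpha$ is in $\Sigma$. It moves one colour $D_\alpha$, and $\nu(D_\alpha)=\check\alpha|_M$.
\end{itemize}
All roots that move a given colour have the same type, called the type of the colour. Every $\sigma\in\Sigma$ is a nonnegative combination of simple roots and has the following properties.
\begin{itemize}
\item[(i)] If $D$ is of type $a$, then $\la\sigma,\nu(D)\ra\leq1$, with equality only if $\sigma\in S$.
\item[(ii)] If $\alpha$ is of type $2a$ and $\sigma\neq2\alpha$, then $\la\sigma,\check\alpha\ra\leq0$.
\item[(iii)] If $\sigma\notin2S$, then $\la\sigma,\check\alpha\ra\leq2$ for all $\alpha\in S$.
\end{itemize}
\end{prop}

Properties (i) and (ii) are among Luna's axioms. Property (iii) is read off the classification of spherical roots: such a $\sigma$ is an entry of the following table, or half of one. Simple roots outside the support pair nonpositively with $\sigma$.
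\begin{center}
\begin{tabular}{|l|l|c|}
\hline
support & $\sigma$ & $\max\la\sigma,\check\alpha\ra$\\
\hline\hline
$A_1$ & $\alpha_1$ & $2$\\
$A_1\times A_1$ & $\alpha_1+\alpha_1'$ & $2$\\
$A_r$, $r\geq2$ & $\alpha_1+\dots+\alpha_r$ & $1$\\
$B_r$, $r\geq2$ & $2\alpha_1+\dots+2\alpha_r$ & $2$\\
$B_3$ & $\alpha_1+2\alpha_2+3\alpha_3$ & $2$\\
$C_r$, $r\geq3$ & $\alpha_1+2\alpha_2+\dots+2\alpha_{r-1}+\alpha_r$ & $1$\\
$D_r$, $r\geq3$ & $2\alpha_1+\dots+2\alpha_{r-2}+\alpha_{r-1}+\alpha_r$ & $2$\\
$F_4$ & $\alpha_1+2\alpha_2+3\alpha_3+2\alpha_4$ & $1$\\
$G_2$ & $4\alpha_1+2\alpha_2$ & $2$\\
$G_2$ & $\alpha_1+\alpha_2$ & $1$\\
\hline
\end{tabular}
\end{center}

We write $A\subset J$ for the set of roots of type $2a$. A root of type $a$ or $2a$ has a multiple in $M$, so it is orthogonal to $I$ and has $a_\alpha=2$.

\begin{prop}[{\cite{Br97,Lu97}, see also \cite{GH15}}]\label{anti}
The anticanonical bundle of the open $G$-orbit has a section $s$ which is a $B$-eigenvector of weight $\kappa$, and whose divisor on every embedding of this orbit is $\sum m_DD$. Here $D$ runs over the $B$-stable prime divisors, $m_D=a_\alpha$ if $D=D_\alpha$ is of type $b$, and $m_D=1$ otherwise.
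\end{prop}

For $\chi\in M_\R$ and $\alpha\in J$, put
$$\ell_D(\chi)=m_D+\la\chi,\nu(D)\ra,\qquad \lambda_\alpha(\chi)=\la\kappa+\chi,\check\alpha\ra,\qquad x_\alpha=\lambda_\alpha/a_\alpha .$$
Thus $\lambda_\alpha=\ell_{D_\alpha^+}+\ell_{D_\alpha^-}$ in type $a$, $x_\alpha=\ell_{D_\alpha}$ in type $2a$, and $\lambda_\alpha=\ell_{D_\alpha}$ in type $b$. The set
$$Q=\{\chi\in M_\R\mid \ell_D(\chi)\geq0\ \text{ for all }D\}$$
is a polytope with $0$ in its interior. The $G$-module $H^0(X,-kK_X)$ is the direct sum of the simple modules of highest weights $k\kappa+\chi$, for $\chi\in kQ\cap M$. Weyl's dimension formula then gives Brion's formula \cite{Br89}:
\begin{equation}\label{brion}
(-K_X)^d=d!\int_Q\ \prod_{\beta\in R^+\setminus R_I^+}\frac{\la\kappa+\chi,\check\beta\ra}{\la\rho,\check\beta\ra}\,d\chi .
\end{equation}

\begin{lem}\label{points}\leavevmode
\begin{itemize}
\item[(1)] For every nonzero $u\in\mathcal V\cap N$ there is $\chi\in Q$ with $\la\chi,u\ra\leq-1$.
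\item[(2)] If $\sigma\in\Sigma\setminus2S$, then $-\sigma\in Q$.
\item[(3)] If $\alpha\in A$, then $\la2\alpha,\nu(D)\ra\leq0$ for all $D\neq D_\alpha$, and $-\alpha\in Q$.
\end{itemize}
\end{lem}

\begin{proof}
(1) We may assume that $u$ is primitive. There are a proper birational $G$-morphism $f\colon X'\to X$, with $X'$ normal, and a $G$-stable prime divisor $E\subset X'$ with $\nu(E)=u$. The section $s$ has order $1$ along $E$. Hence the coefficient $c$ of $E$ in $f^*(\sum m_DD)$ is the log discrepancy of $E$, and $c\geq1$.

Choose $k>0$ such that $-kK_X$ is Cartier and globally generated. The sections whose pullback vanishes on $E$ form a proper $G$-submodule, so some $B$-eigenvector lies outside it. Write its weight as $k(\kappa+\chi)$ with $\chi\in Q$. Its order along $E$ is $k(c+\la\chi,u\ra)$, and this is zero. Thus $\la\chi,u\ra=-c\leq-1$.

(2) We must check that $\la\sigma,\nu(D)\ra\leq m_D$. If $D$ is $G$-stable, the left side is nonpositive. For colours of types $a$, $2a$ and $b$, use properties (i), (ii) and (iii) respectively.

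(3) The inequality is clear if $D$ is $G$-stable, and follows from (i) if $D$ is of type $a$. Otherwise $\nu(D)$ is a positive multiple of $\check\gamma|_M$ for a simple root $\gamma\neq\alpha$, and $\la\alpha,\check\gamma\ra\leq0$. Finally $\ell_{D_\alpha}(-\alpha)=0$, so $-\alpha\in Q$.
\end{proof}

\section{Polytopes of canonical toric varieties}

\begin{defi}
Let $\Lambda$ be a lattice. A polytope $\Delta\subset\Lambda_\R$ is \emph{cocanonical} if the following two conditions hold.
\begin{itemize}
\item[(C1)] $\Delta$ is defined by finitely many inequalities $1+\la p,w\ra\geq0$ with $w\in\Lambda^*$.
\item[(C2)] Every nonzero $w\in\Lambda^*$ takes a value $\leq-1$ on $\Delta$.
\end{itemize}
\end{defi}

This means that the dual polytope $\Delta^*$ is a lattice polytope whose only interior lattice point is $0$. Equivalently, $\Delta$ is the anticanonical polytope of a canonical toric Fano variety.

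\begin{teo}[{\cite{BKN22}, and \cite{Ka10} for $k=3$}]\label{toric}
A cocanonical polytope $\Delta$ of dimension $k\geq3$ satisfies $k!\vol(\Delta)\leq2t_k^2$. For $k\geq4$, equality holds only for the anticanonical polytope of $X_k$.
\end{teo}

\begin{teo}[\cite{AKN15}]\label{akn}
If a lattice simplex of dimension $k$ has exactly one interior lattice point, then all barycentric coordinates of this point are at least $1/t_{k+1}$.
\end{teo}

We use the second theorem through the following standard consequence.

\begin{lem}\label{height}
Let $\Delta$ be cocanonical of dimension $k$, and let $w\in\Lambda^*$. If $1+\la p,w\ra\geq0$ on $\Delta$, then $1+\la p,w\ra\leq t_{k+1}$ on $\Delta$.
\end{lem}

\begin{proof}
We may assume that $w_0:=w$ is nonzero; it lies in $\Delta^*$. The ray spanned by $-w_0$ leaves $\Delta^*$ in the relative interior of a simplex spanned by vertices $w_1,\dots,w_j$ of a facet. Then $w_0,\dots,w_j$ span a simplex with $0$ in its relative interior. This relative interior lies in the interior of $\Delta^*$, so it contains no other lattice point.

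Let $b_0,\dots,b_j$ be the barycentric coordinates of $0$. We have $\sum b_i(1+\la p,w_i\ra)=1$, and all terms are nonnegative on $\Delta$. We conclude since $b_0\geq1/t_{j+1}\geq1/t_{k+1}$.
\end{proof}

\section{The Weyl dimension polynomial}

Put
$$m=n+\sum_{\alpha\in J}(a_\alpha-1)\qquad\text{and}\qquad e=d-m .$$
The inequality $e\geq0$ was proved case by case by Pasquier \cite[\S4]{Pa08}. We need a more precise statement, which we obtain from a principal $\mathfrak{sl}_2$-triple \cite{Ko59}.

For $\beta\in R^+\setminus R_I^+$, let $c_\alpha$ be the coefficient of $\check\alpha$ in $\check\beta$. We call $c=(c_\alpha)_{\alpha\in J}$ the \emph{class} of $\beta$, and we put
$$a(c)=\sum_{\alpha\in J}c_\alpha a_\alpha,\qquad \xi_c=\sum_{\alpha\in J}\frac{c_\alpha a_\alpha}{a(c)}\,x_\alpha .$$
Then $\la\kappa+\chi,\check\beta\ra=a(c)\,\xi_c(\chi)$, and $\xi_c$ is a convex combination of the $x_\alpha$.

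\begin{prop}\label{weyl}
We have
$$\prod_{\beta\in R^+\setminus R_I^+}\frac{\la\kappa+\chi,\check\beta\ra}{\la\rho,\check\beta\ra}
=C\,\xi_1\cdots\xi_e\prod_{\alpha\in J}\frac{\lambda_\alpha^{a_\alpha-1}}{(a_\alpha-1)!},$$
where each $\xi_i$ is one of the $\xi_c$, and $C$ is a constant with $0<C\leq3^e$. Every root whose class $c$ has at least two nonzero entries contributes one factor $\xi_i=\xi_c$. If $e=1$, then $C=2$.
\end{prop}

\begin{proof}
Consider the semisimple Lie algebra whose roots are the coroots of $G$, and its Levi subalgebra defined by $I$. The root spaces of a given class $c$ span a module over this subalgebra. Restrict it to a principal $\mathfrak{sl}_2$-triple, with neutral element $2\rho_I$ (the action is trivial if $I$ is empty). The weight on the root space of $\check\beta$ is
$$\la2\rho_I,\check\beta\ra=2\la\rho,\check\beta\ra-a(c).$$
Hence the heights $\la\rho,\check\beta\ra$ in the class $c$, counted with multiplicity, split into strings
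$$h,\ h+1,\ \dots,\ a(c)-h\qquad(h\geq1).$$
Write $a=a(c)$. A string with $r$ terms contributes $\xi_c^r\prod_{j=h}^{a-h}(a/j)$ to the product.

The number $j(a-j)$ decreases as $j$ moves away from $a/2$. So the geometric mean of the numbers $a/j$ in a string is largest when $h=1$. Since $a^{a-1}/(a-1)!\leq3^{a-1}$, we get
\begin{equation}\label{string}
\prod_{j=h}^{a-h}\frac aj\leq3^r .
\end{equation}
For $r=1$ the left side equals $2$.

For $\alpha\in J$, the coroot $\check\alpha$ has height $1$. Its class therefore contains the string $1,\dots,a_\alpha-1$, which contributes $\lambda_\alpha^{a_\alpha-1}/(a_\alpha-1)!$. Set aside this string for each $\alpha\in J$. The other strings have $e$ terms in total, and give $C\,\xi_1\cdots\xi_e$.
\end{proof}

\begin{ex}
For $G=SL_3$ and $I=\varnothing$, the polynomial is $\lambda_1\lambda_2(\lambda_1+\lambda_2)/2$. Here $e=1$ and $\xi_1=(x_1+x_2)/2$.
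\end{ex}

\section{Cocanonical polytopes attached to a spherical variety}

Polytopes fibred over the moment polytope appear in \cite{Ok97} and \cite{AB04b}. We use smaller fibres, which account only for the last product in Proposition~\ref{weyl}.

Let $\Lambda=M\oplus\bigoplus_{\alpha\in J}\Z^{a_\alpha-1}$, a lattice of rank $m$. We write its points as $(\chi,y)$ with $y=(y_{\alpha,j})$. For $\alpha\in J\setminus A$ put
$$z_{\alpha,j}=1+y_{\alpha,j}\quad(j<a_\alpha),\qquad z_{\alpha,a_\alpha}=\lambda_\alpha-\sum_{j<a_\alpha}z_{\alpha,j}.$$
For $\alpha\in A$ there is a single coordinate $y_\alpha$, and we put
$$r_\alpha=x_\alpha-|y_\alpha| .$$
Let $\Pi\subset\Lambda_\R$ be the set where all the following functions are nonnegative:
\begin{equation}\label{defpi}
\ell_D\quad(D\ G\text{-stable or of type }a),\qquad z_{\alpha,j}\quad(\alpha\in J\setminus A),\qquad r_\alpha\quad(\alpha\in A).
\end{equation}
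Each of them equals $1$ at the origin. The inequalities $\ell_D\geq0$ for the colours of types $2a$ and $b$ follow from these. So $\Pi$ is a polytope which projects onto $Q$. Its fibre over $\chi$ is a product of simplices of volumes $\lambda_\alpha^{a_\alpha-1}/(a_\alpha-1)!$. By (\ref{brion}) and Proposition~\ref{weyl},
\begin{equation}\label{degree}
(-K_X)^d=d!\,C\int_\Pi\xi_1\cdots\xi_e .
\end{equation}
On a fibre, the mean value of $z_{\alpha,j}$ is $x_\alpha$. For $\alpha\in A$, the mean value of $y_\alpha$ is $0$ and that of $r_\alpha$ is $x_\alpha/2$. Note also that $(0,\pm\varepsilon)\in\Pi$ for every coordinate vector $\varepsilon$ of the $y$-space.

The polytope $\Pi$ need not be cocanonical. We correct this by a mutation in the sense of \cite{ACGK12} for each root of $A$. Write $y^+=\max(y,0)$, and define
$$\Phi(\chi,y)=\Bigl(\chi+\sum_{\alpha\in A}y_\alpha^+\cdot2\alpha,\ y\Bigr),\qquad \Delta=\Phi^{-1}(\Pi).$$
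The map $\Phi$ is a piecewise linear homeomorphism. It preserves the origin, the lattice and the volume.

\begin{defi}
A function $F$ on $\Lambda_\R$ is \emph{admissible} if $F\circ\Phi-F(0)$ is the minimum of finitely many elements of $\Lambda^*$.
\end{defi}

Suppose that $F$ is the sum of a constant, an integral linear form in $y$, and $\la\chi,u\ra+\sum_{\alpha\in A} b_\alpha y_\alpha^+$, with $u\in N$ and $b_\alpha\in\Z$. Since $-y^+=\min(-y,0)$, the function $F$ is admissible as soon as
\begin{equation}\label{adm}
b_\alpha+\la2\alpha,u\ra\leq0\qquad\text{for all }\alpha\in A .
\end{equation}

\begin{prop}\label{cocan}
The set $\Delta$ is a cocanonical polytope of dimension $m$.
\end{prop}

\begin{proof}
All the functions (\ref{defpi}) satisfy (\ref{adm}). For $\ell_D$ this is Lemma~\ref{points}(3). For $z_{\gamma,j}$ we have $u=0$ or $u=\check\gamma|_M$, and $\la2\alpha,\check\gamma\ra\leq0$ since $\gamma\notin A$. Finally,
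$$r_\alpha=1+\la\chi,\nu(D_\alpha)\ra+y_\alpha-2y_\alpha^+ .$$
Here (\ref{adm}) is an equality for $\alpha$, and it follows from Lemma~\ref{points}(3) for the other roots of $A$. Thus the bounded set $\Delta$ satisfies (C1).

Let $(u,w)\in\Lambda^*$ be $>-1$ on $\Delta$. This means that the function
$$H(\chi,y)=\la\chi,u\ra+\la y,w\ra-\sum_{\alpha\in A}\la2\alpha,u\ra\,y_\alpha^+$$
is $>-1$ on $\Pi$. In particular it is nonnegative at the lattice points of $\Pi$. Evaluating at the points $(0,\pm\varepsilon)$, we get
\begin{equation}\label{signs}
w_{\alpha,j}=0\quad(\alpha\in J\setminus A),\qquad \la2\alpha,u\ra\leq w_\alpha\leq0\quad(\alpha\in A).
\end{equation}
Every $\chi\in Q$ has a lift to $\Pi$ with $y_\alpha=0$ for all $\alpha\in A$. Hence $\la\chi,u\ra>-1$ on $Q$.

By Lemma~\ref{points}(2), the integer $\la\sigma,u\ra$ is then nonpositive for $\sigma\in\Sigma\setminus2S$. By (\ref{signs}) it is nonpositive for the other spherical roots too. So $u\in\mathcal V$, and Lemma~\ref{points}(1) gives $u=0$. Now (\ref{signs}) gives $w=0$, which proves (C2).
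\end{proof}

\begin{ex}
Let $X=\PP(\operatorname{Sym}^2\C^2)$ and $G=SL_2$. Then $M=\Z\cdot2\alpha$ and $Q=[-\frac12,1]$. The triangle $\Pi$ has vertices $(-\frac12,0)$ and $(1,\pm3)$; it is the polytope of $\PP(1,1,4)$. The triangle $\Delta$ has vertices $(-2,3)$, $(1,0)$ and $(1,-3)$; it is the polytope of $\PP^2$.
\end{ex}

\begin{rem}\label{symmetry}
If $\alpha\in A$, then $\Pi$ is stable under $y_\alpha\mapsto-y_\alpha$. Conjugating by $\Phi$, we see that $\Delta$ is stable under the \emph{linear} involution $\iota_\alpha$ which replaces $\chi$ by $\chi+y_\alpha\cdot2\alpha$ and $y_\alpha$ by $-y_\alpha$.

If $A$ is empty, then $\Delta=\Pi$. The group $\prod_{\alpha\in J}\mathfrak S_{a_\alpha}$ then acts linearly and faithfully on $\Delta$ by permuting the $z_{\alpha,j}$.
\end{rem}

The next two lemmas will take care of the factors $\xi_i$.

\begin{lem}\label{moments}
Let $F$ be admissible and nonnegative on $\Pi$, with $F(0)=2$. For $k\geq0$, the polytope
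$$\Delta(F,k)=\{(p,h)\in\Delta\times\R^k\mid 0\leq1+h_i\leq F(\Phi(p))\ \text{ for all }i\}$$
is cocanonical. If $m+k\geq3$, then
$$(m+k)!\int_\Pi F^k\leq2t_{m+k}^2 .$$
\end{lem}

\begin{proof}
Condition (C1) follows from admissibility and $F(0)=2$. The polytope contains the coordinate vectors of $\R^k$ and their opposites. So an integral form which is $>-1$ on it does not involve $h$. The projection to $\Delta$ is onto, so this form vanishes by Proposition~\ref{cocan}. This proves (C2). The volume is $\int_\Pi F^k$, and we apply Theorem~\ref{toric}.
\end{proof}

\begin{lem}\label{width}
Suppose that $e\geq2$, or that $e=1$ and $\sharp A\geq2$. Then $x_\alpha\leq t_{d-1}/2$ on $Q$, for all $\alpha\in J$.
\end{lem}

\begin{proof}
For $\alpha\notin A$, the function $z_{\alpha,1}$ attains the value $\lambda_\alpha(\chi)\geq2x_\alpha(\chi)$ on the fibre over $\chi$. If $A$ is empty, then $\Pi=\Delta$ is cocanonical of dimension $m\leq d-2$. Lemma~\ref{height} gives $z_{\alpha,1}\leq t_{d-1}$, and we are done.

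Suppose that $A$ is not empty, so that $e+\sharp A\geq3$. Let $\Pi'$ be the section of $\Pi$ by the subspace where $y_\alpha=0$ for all $\alpha\in A$. It projects onto $Q$. It satisfies (C1), with the functions (\ref{defpi}) in which $r_\alpha$ is replaced by $x_\alpha$. Consider the pyramid
$$\widehat\Pi=\{(p,h)\mid -1\leq h\leq1,\ p\in(1+h)\Pi'\}.$$
Its dimension is $m-\sharp A+1\leq d-2$. It is defined by $1\pm h\geq0$ and by the inequalities $1+h+\la p,w\ra\geq0$, where $1+\la p,w\ra$ runs over the functions defining $\Pi'$. So it satisfies (C1).

Take an integral form which is $>-1$ on $\widehat\Pi$. Evaluating at the coordinate vectors of $h$ and $y$, and at their opposites, we see that it is an element $u$ of $N$. It is $>-1$ on $2Q$, which contains $Q$ and also $-\Sigma$, by Lemma~\ref{points}(2) and (3). Hence $u\in\mathcal V$, and then $u=0$ by Lemma~\ref{points}(1). So $\widehat\Pi$ is cocanonical.

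Now apply Lemma~\ref{height} to $1+h+\la p,w\ra$ at the points with $h=1$. It gives $2(1+\la p,w\ra)\leq t_{d-1}$ for $p\in\Pi'$. This applies to $x_\alpha$ for $\alpha\in A$, and to $z_{\alpha,1}$ for $\alpha\notin A$.
\end{proof}

\section{Bounding the degree}

We now prove Theorem~\ref{main}. Thus $d\geq4$.

\subsection{The inequality}

If $n=0$, then $Q=\{0\}$. Applying (\ref{string}) to all the strings gives $(-K_X)^d\leq d!\,3^d$. This is less than $2t_d^2$: for $d=4$ we have $1944<3528$, and the general case follows by induction. From now on $n\geq1$. We distinguish three cases.\\

\emph{Case 1: $e=0$.} By (\ref{degree}) the degree is $d!\vol(\Delta)$. We conclude by Proposition~\ref{cocan} and Theorem~\ref{toric}.\\

\emph{Case 2: $e=1$ and $\sharp A\leq1$.} The degree is $d!\int_\Pi2\xi_1$. We show that it is a convex combination of numbers $d!\vol\Delta(F,1)$, with $F$ as in Lemma~\ref{moments}. That lemma then gives the bound.

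Suppose first that $\xi_1$ involves only functions $x_\alpha$ with $\alpha\notin A$. Since $\int_\Pi2x_\alpha=\int_\Pi2z_{\alpha,1}$, we can use the functions $F=2z_{\alpha,1}$.

Suppose now that $A=\{\alpha\}$ and that $\xi_1$ involves $x_\alpha$. If $\alpha$ were an isolated vertex of the Dynkin diagram, then $\check\alpha$ would be the only positive coroot involving $\check\alpha$. It forms one of the strings set aside in Proposition~\ref{weyl}, so $\xi_1$ would not involve $x_\alpha$. Hence $\alpha$ has a neighbour $\gamma$. As $\alpha$ is orthogonal to $I$, we have $\gamma\in J\setminus A$.

The coroot $\check\alpha+\check\gamma$ contributes a factor $\xi_i$, necessarily $\xi_1$. Its string has one term, equal to $2$. Therefore $a_\alpha+a_\gamma=4$, so $a_\gamma=2$ and $2\xi_1=x_\alpha+x_\gamma$. Take
$$F=(x_\alpha+y_\alpha)+z_{\gamma,2}.$$
This function is nonnegative on $\Pi$, equals $2$ at the origin, and has mean value $x_\alpha+x_\gamma$ on each fibre. It is admissible by (\ref{adm}), since
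$$\la2\alpha,\tfrac12\check\alpha+\check\gamma\ra=2+2\la\alpha,\check\gamma\ra\leq0 .$$
So the degree is $d!\vol\Delta(F,1)$.\\

\emph{Case 3: $e\geq2$, or $e=1$ and $\sharp A\geq2$.} First note that $\sum_{\alpha\in J}(a_\alpha-1)\geq2$. Otherwise $J$ is empty or consists of an isolated vertex, and then $e=0$. As $n\geq1$, it follows that $e\leq d-3$.

Put $t=t_{d-1}$. Lemma~\ref{width} gives $\xi_e\leq t/2$ on $Q$. By the inequality of arithmetic and geometric means and by convexity, $\xi_1\cdots\xi_{e-1}$ is at most a fixed convex combination of the functions $x_\alpha^{e-1}$.

For $\alpha\in J$, take $F=2r_\alpha$ if $\alpha\in A$, and $F=2z_{\alpha,1}$ otherwise. The mean value of $F$ on a fibre is at least $x_\alpha$. Jensen's inequality and Lemma~\ref{moments} give
$$\int_\Pi x_\alpha^{e-1}\leq\int_\Pi F^{e-1}\leq\frac{2t^2}{(d-1)!}.$$
From (\ref{degree}) we obtain
$$(-K_X)^d\leq d!\cdot3^{d-3}\cdot\frac t2\cdot\frac{2t^2}{(d-1)!}=d\,3^{d-3}\,t^3 .$$
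We have $d\,3^{d-3}\leq2t_{d-1}$. Indeed, equality holds for $d=4$. When $d$ increases by one, the left side is multiplied by less than $4$, and the right side by $s_{d-1}\geq7$. Consequently
$$(-K_X)^d\leq2t^4<2t^2(t+1)^2=2t_d^2 .$$

\subsection{The case of equality}

The variety $X_d$ is toric, hence spherical, and has degree $2t_d^2$. To prove the converse, we first describe its anticanonical polytope $\Delta_d$.

Let $q_0=q_1=1<q_2<\dots<q_d$ be the weights of $X_d$. The lattice is $\{v\in\Z^{d+1}\mid\sum q_iv_i=0\}$, and $\Delta_d$ is the simplex where the functions $f_i=1+v_i$ are nonnegative. The origin has barycentric coordinates $q_i/(2t_d)$. We use two properties.

\begin{itemize}
\item[(P1)] The only nontrivial linear automorphism of $\Delta_d$ is the exchange $\tau$ of $v_0$ and $v_1$. It acts trivially on the lattice modulo $2$. Indeed $q_2,\dots,q_d$ are even, so $v_0-v_1$ is even on the lattice.
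\item[(P2)] For $2\leq i<d$ we have $q_i>q_0+\dots+q_{i-1}$. Indeed, if $q_i=2t_d/s_k$, then the smaller weights add up to $2t_d/t_{k+1}=q_i/t_k$, and $k\geq2$.
\end{itemize}

Suppose that $(-K_X)^d=2t_d^2$. The inequality was strict for $n=0$ and in Case~3, so we are in Case~1 or Case~2.\\

\emph{Step 1. Case 2 does not occur.} Otherwise one of the polytopes $\Delta(F,1)$ used there is isomorphic to $\Delta_d$, by Theorem~\ref{toric}. Along the coordinate vector of $h$, the facet function $f_i=1+h$ increases by $1$. The other facet functions are constant or decrease by $1$. So $q_i$ is a sum of other weights, and (P2) gives $i\in\{0,1,d\}$.

We have $f_d\leq2$ on $\Delta_d$, because $q_d=t_d$. On the other hand, each $F$ used in Case~2 takes a value $\geq4$ on the fibre of $\Pi$ over $0$. So $i\neq d$, and the direction of $h$ is $\pm(1,-1,0,\dots,0)$.

The projection of $\Delta_d$ along this direction is a simplex in which the origin has barycentric coordinates $1/t_d,1/s_{d-1},\dots,1/s_1$. These are distinct, so the simplex has no nontrivial linear automorphism. But this projection is $\Delta$, and $J$ is not empty. This contradicts Remark~\ref{symmetry}.\\

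\emph{Step 2. The set $A$ is empty, and $J$ is empty or an isolated vertex.} We are in Case~1, so $\Delta\simeq\Delta_d$. If $\alpha\in A$, the involution $\iota_\alpha$ is nontrivial modulo $2$, because $2\alpha$ is primitive in $M$. This contradicts (P1), so $A$ is empty.

By Remark~\ref{symmetry} and (P1), the group $\prod\mathfrak S_{a_\alpha}$ has order at most $2$. So either $J$ is empty, or $J=\{\alpha\}$ with $a_\alpha=2$.\\

\emph{Step 3. No root is of type $a$.} Suppose that $J=\{\alpha\}$ with $\alpha\in\Sigma$. The functions $z_{\alpha,1}$ and $z_{\alpha,2}$ define facets of $\Delta=\Pi$ and are exchanged by $\tau$. So they are $f_0$ and $f_1$.

We have $\ell_{D_\alpha^+}+\ell_{D_\alpha^-}=f_0+f_1$. Hence neither of the $\ell_{D_\alpha^\pm}$ equals an $f_i$ with $i\geq2$, since $f_0+f_1-f_i$ takes negative values on $\Delta_d$. Thus $f_2,\dots,f_d$ come from $G$-stable divisors.

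Consider the lattice point $(\chi,y)=(-\alpha,-1)$. It has $v_0=v_1=-1$, and $v_i\geq0$ for $i\geq2$. This gives $\sum_{i\geq2}q_iv_i=2$, which is impossible because $q_2=2t_{d-1}>2$.\\

\emph{Step 4. Conclusion.} A spherical root lies in the span of $S$ and is orthogonal to $I$. By Step~2, it would be a multiple of the root in $J$, and this is excluded by Steps~2 and~3. So $\Sigma$ is empty, that is, $X$ is horospherical.

The open orbit $G/H$ is then a principal bundle under the torus $N_G(H)/H$, and the action of this torus extends to $X$. The base is a flag variety of dimension $d-n\leq1$, so it is a point or $\PP^1$. Hence the torus $T\times N_G(H)/H$ has a dense orbit in $X$. Thus $X$ is a canonical toric Fano variety of degree $2t_d^2$, and Theorem~\ref{toric} gives $X\simeq X_d$. This completes the proof of Theorem~\ref{main}.\qed

\end{document}
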